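\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\mR}{\mathcal R}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mS}{\mathcal S}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Dirac equations with time-dependent potentials]{Sharp dispersive estimates for Dirac equations with large time-dependent potentials}
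\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $L^1\to L^\infty$ dispersive estimates for the massive Dirac equation with a large, smooth, spatially localized, time-dependent potential in every dimension $n\geq3$. The loss of derivatives is exactly that of the free equation. For time-periodic potentials with regular thresholds, the evolution on the continuous subspace decays at the free rate $t^{-n/2}$. Threshold obstructions produce an operator of bounded rank. In dimension four it has size at most $1/\log t$, and the remainder is $O(t^{-2+})$.

For arbitrary time dependence, including potentials that are not self-adjoint and move along any subluminal path, we give a necessary and sufficient condition. The free estimates hold if and only if smooth localized data decay locally, uniformly in the initial time, like $o(t^{-1/2})$ when $n=3$, $o(1/\log t)$ when $n=4$, and $o(1)$ when $n\geq5$. These three rates are optimal.
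\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac equation in an external field that may be large and may vary in time:
\begin{equation}\label{eq:dirac}
i\partial_t\psi=(D_m+V(t,x))\psi,\qquad D_m=\alpha\cdot p+m\beta,\qquad p=-i\nabla .
\end{equation}
Throughout, $x\in\R^n$ with $n\geq3$, the mass $m$ is positive, and $\alpha_1,\dots,\alpha_n,\beta$ are anticommuting Hermitian $N\times N$ matrices whose squares are the identity. We write $U(t,s)$ for the propagator of \eqref{eq:dirac}, and $U_0(\tau)=e^{-i\tau D_m}$.

We use $\la x\ra=(1+|x|^2)^{1/2}$, and $a\pm$ stands for $a\pm\delta$ with $\delta>0$ fixed and as small as we please. Implicit constants in $\les$ never depend on times or frequencies. The norm of an operator from $L^a$ to $L^b$ is $\|\cdot\|_{a\to b}$. Let $\chi_\lambda$, $\lambda=1,2,4,\dots$, be a smooth radial Littlewood--Paley partition of unity, with $\chi_1$ supported in $|\xi|\leq2$ and the other $\chi_\lambda$ in $\lambda/2\leq|\xi|\leq2\lambda$. We identify $\chi_\lambda$ with the multiplier $\chi_\lambda(p)$. The sharp bound for the free equation is
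\begin{equation}\label{eq:dlambda}
\|U_0(\tau)\chi_\lambda\|_{1\to\infty}\les d_\lambda(\tau):=\lambda^n\la\lambda\tau\ra^{-\frac{n-1}2}\la\tau/\lambda\ra^{-\frac12}.
\end{equation}
Our aim is to determine when this bound survives the addition of $V$.

The potentials are localized near a path $q:\R\to\R^n$ that is slower than light, meaning that $|q(t)-q(s)|\leq v_0|t-s|$ for some $v_0<1$. Put $\la x\ra_t=\la x-q(t)\ra$. We say that a matrix-valued function $V$ belongs to $\mV$ if
\begin{equation}\label{eq:class}
|\partial_{t,x}^\gamma V(t,x)|\leq C_{\gamma,M}\la x\ra_t^{-M}\qquad\text{for all }\gamma\text{ and }M.
\end{equation}
No constant here is assumed small, and $V$ need not converge as $t\to\pm\infty$.

Suppose first that $q=0$ and that $V$ is self-adjoint and $T$-periodic in time. Let $P_{pp}(s)$ and $P_c(s)$ be the projections onto the pure point and continuous subspaces of the unitary operator $U(s+T,s)$. We call the threshold $\pm m$ \emph{regular} if there is no non-zero $\psi$ with $\la x\ra^{-n}\psi\in L^2([0,T]\times\R^n)$ such that
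\begin{equation}\label{eq:outgoing}
\psi(t+T)=e^{\mp imT}\psi(t),\qquad \psi(t)=-i\int_{-\infty}^tU_0(t-r)V(r)\psi(r)\,dr.
\end{equation}
When $V$ is static, the solutions of the form $e^{\mp imt}\psi(x)$ are the usual threshold resonances and eigenfunctions.

\begin{theorem}\label{thm:periodic}
Let $n\geq3$ and $q=0$, and let $V\in\mV$ be self-adjoint and periodic in time. Then $P_{pp}(s)$ has finite rank, and the following hold with $\tau=t-s>0$.
\begin{enumerate}[i)]
\item If both thresholds are regular, then
$$\|U(t,s)P_c(s)\chi_\lambda\|_{1\to\infty}\les d_\lambda(\tau).$$
In particular, for $0\leq\theta\leq1$,
$$\big\|U(t,s)P_c(s)\la p\ra^{-\frac{n+1+\theta}2-}\big\|_{1\to\infty}\les\tau^{-\frac{n-1+\theta}2}.$$
\item With no assumption on the thresholds, there are operators $F(t,s)$ of uniformly bounded rank such that for $\tau>2$,
$$\|F(t,s)\|_{1\to\infty}\les r_n(\tau):=\begin{cases}\tau^{-1/2},&n=3,\\ 1/\log\tau,&n=4,\\ \tau^{2-n/2},&n\geq5,\end{cases}$$
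and
$$\big\|[U(t,s)P_c(s)-F(t,s)]\la p\ra^{-\frac{n+2}2-}\big\|_{1\to\infty}\les\begin{cases}\tau^{-1+},&n=3,\\ \tau^{-\frac n2+},&n\geq4.\end{cases}$$
\item The thresholds of $\kappa V$ are regular for all $\kappa\in\R$ outside a discrete set.
\end{enumerate}
\end{theorem}

Our starting point is the work of Green, Lane and Lyons \cite{GLL} on static potentials in dimension four. For regular thresholds they obtain the rate $t^{-2}$ at the cost of $\frac{11}2+$ derivatives, and they point out that this cost is not optimal. For threshold obstructions they find a finite rank term of size $1/\log t$ and a remainder $O(t^{-1})$. Theorem~\ref{thm:periodic} allows periodic time dependence and every $n\geq3$. When $n=4$ it lowers the cost to $3+$ derivatives and the remainder to $O(t^{-2+})$. The bound $d_\lambda$ cannot be improved for any $V$, because data translated far from the potential evolve almost freely. We do ask more of the potential than \cite{GLL}, where continuity and polynomial decay suffice, and we make no attempt to optimize \eqref{eq:class}. Some smoothness is needed for the Schr\"odinger equation when $n\geq4$, by Goldberg and Visan \cite{GV}.

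Without periodicity there is no spectral theory in which to state a hypothesis. The resonant rates of Theorem~\ref{thm:periodic} nevertheless mark the exact borderline. Define, for $\tau\geq 2$,
$$\rho_3(\tau)=\tau^{-1/2},\qquad\rho_4(\tau)=1/\log\tau,\qquad\rho_n(\tau)=1\quad(n\geq5).$$
Let $X_t^K$ be the Hilbert space with norm $\big(\sum_{|\gamma|\leq K}\|\la x\ra_t^K\partial^\gamma f\|_2^2\big)^{1/2}$, and let $X_t^{-K}$ be its dual. To allow for bound states, call a family of projections $P(t)$ on $L^2$ \emph{admissible} if $P(t)U(t,s)=U(t,s)P(s)$ and the integral kernels of $I-P(t)$, recentered at $(q(t),q(t))$, form a bounded set of Schwartz functions. The family $P=I$ is always admissible.

\begin{theorem}\label{thm:general}
Let $n\geq3$, let $V\in\mV$, not necessarily self-adjoint, and let $P$ be admissible. The following are equivalent.
\begin{enumerate}[a)]
\item For some $K$,
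$$\sup_{s\in\R}\|U(s+\tau,s)P(s)\|_{X_s^K\to X_{s+\tau}^{-K}}=o(\rho_n(\tau))\qquad\text{as }\tau\to\infty.$$
\item For all $t\geq s$ and all $\lambda$, $\ \|U(t,s)P(s)\chi_\lambda\|_{1\to\infty}\les d_\lambda(t-s)$.
\end{enumerate}
In every dimension, the statement becomes false if $o(\rho_n)$ is replaced by $O(\rho_n)$.
\end{theorem}

In dimension four, for example, any uniform local decay faster than the rate $1/\log t$ of \cite{GLL} forces global decay at the rate $t^{-2}$, with the free loss of derivatives. The theorem also applies to the linearization of a smooth nonlinear Dirac equation about a standing wave with Schwartz profile. Written for the pair $(\psi,\bar\psi)$, such a linearization has the form \eqref{eq:dirac}.

At high frequency, a version of the free bound holds with no spectral or decay hypothesis.

\begin{theorem}\label{thm:high}
Let $n\geq3$ and let $V\in\mV$ be self-adjoint. For every $K$ and all $t\geq s$,
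$$\|U(t,s)\chi_\lambda\|_{1\to\infty}\les d_\lambda(t-s)+\lambda^{-K}.$$
\end{theorem}

Dispersive estimates for Dirac operators with static potentials go back to Boussa\"id \cite{B}, who obtained Besov space bounds for smooth potentials in three dimensions, and to D'Ancona and Fanelli \cite{DF}. Threshold obstructions were treated by Erdo\u gan and Green \cite{EG} when $n=2$, by Erdo\u gan, Green and Toprak \cite{EGT} when $n=3$, and in \cite{GLL} when $n=4$. These papers build on the Schr\"odinger theory, for which see \cite{JK,J,JN,EGG4}. The Dirac resolvent, unlike the Schr\"odinger resolvent, does not become small at high energy. Erdo\u gan, Goldberg and Green \cite{EGG} overcame this for Strichartz estimates by using the fact that fast waves cross the potential in a definite direction.

Much less is known for time-dependent potentials. For the Schr\"odinger equation, Rodnianski and Schlag \cite{RS} proved $L^1\to L^\infty$ bounds for small potentials in $\R^3$. For large periodic potentials, Galtbayar, Jensen and Yajima \cite{GJY} obtained weighted $L^2$ expansions in $\R^3$, and Goldberg \cite{G} proved Strichartz estimates. See also the work of Soffer and Wu reviewed in \cite{S}. For the Dirac equation there are perturbative Strichartz estimates, for instance \cite{CSMS,HH}. Kraisler, Sagiv and Weinstein \cite{KSW} and Bloch, Sagiv and Steinerberger \cite{BSS} showed that in one dimension, periodic forcing that is not localized in space can slow the decay. We know of no earlier $L^1\to L^\infty$ estimate for \eqref{eq:dirac} with a general large time-periodic potential.

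The main step in our proofs is to show that, globally in time and up to a smoothing error, the whole Born series collapses to a single Born term whose potential is a pseudodifferential operator. The symbol of that operator is found by geometric optics, as in Lax \cite{L}. We then estimate the single Born term with no loss of derivatives. Several other ingredients have earlier models. The passage from a non-trapping parametrix to Fredholm theory follows Vainberg \cite{V}, and the Floquet framework is that of Howland and Yajima \cite{H,Y}. That local decay should imply pointwise decay on a non-stationary background is the theme of \cite{MTT}. Lemma~\ref{lem:gap} combines a differential inequality of the kind used by Aizenman and Newman in percolation \cite{AN} with a commutator argument in the style of Jaffard \cite{Ja}.

In Section~\ref{sec:free} we estimate the free evolution and the first Born term. In Section~\ref{sec:high} we construct the parametrix and prove Theorem~\ref{thm:high}. Section~\ref{sec:general} proves the equivalence in Theorem~\ref{thm:general}. In Section~\ref{sec:res} we expand the Floquet resolvent near each quasi-energy. Section~\ref{sec:per} contains the proof of Theorem~\ref{thm:periodic} and the examples showing that $\rho_n$ is optimal.

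\section{The Free Evolution and the First Born Term}\label{sec:free}

By scaling we take $m=1$ from now on. Put $v(\xi)=\xi/\la\xi\ra$. Then
$$U_0(\tau)=\sum_\pm e^{\mp i\tau\la p\ra}\Pi_\pm(p),\qquad\Pi_\pm(\xi)=\frac12\Big(I\pm\frac{\alpha\cdot\xi+\beta}{\la\xi\ra}\Big).$$
Let $\wt\chi_\lambda$ be a slightly wider cut-off with $\wt\chi_\lambda\chi_\lambda=\chi_\lambda$. The operators $\Pi_\pm(p)\wt\chi_\lambda$ are bounded on $L^1$ and $L^\infty$, uniformly in $\lambda$. We often use the elementary bounds
\begin{equation}\label{eq:elem}
\la\tau\ra^{-\frac n2}\les d_\lambda(\tau)\les\lambda^{n+1}\la\tau\ra^{-\frac n2},\qquad
\int_s^t\la t-r\ra^{-\frac n2}\la r-s\ra^{-\frac n2}\,dr\les\la t-s\ra^{-\frac n2}.
\end{equation}
The letter $M$ denotes an exponent that may be taken arbitrarily large. The goal of this section is the following bound.

\begin{prop}\label{prop:born}
Let $b\in\mV$ be scalar, let $\eps,\eps'\in\{\pm1\}$, and set
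$$\mathcal I=\int_s^te^{-i\eps'(t-r)\la p\ra}\chi_\mu\,b(r)\,\chi_\lambda e^{-i\eps(r-s)\la p\ra}\,dr .$$
Then $\|\mathcal I\|_{1\to\infty}\les\min(\lambda/\mu,\mu/\lambda)^Md_\lambda(t-s)$. The constant is controlled by finitely many of the seminorms \eqref{eq:class} of $b$ on $[s,t]$.
\end{prop}

We begin with the free kernel.

\begin{lemma}\label{lem:kernel}
Let $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ be radial, and let $K_\lambda(\tau,z)$ be the convolution kernel of $e^{\pm i\tau\la p\ra}\varphi(p/\lambda)$, where $\lambda\geq1$ and $\tau\geq0$. Then $|K_\lambda(\tau,z)|\les d_\lambda(\tau)$, and there is a constant $C_0$ such that
\begin{equation}\label{eq:offcone}
|K_\lambda(\tau,z)|\les d_\lambda(\tau)\la\lambda(|z|-\tau)\ra^{-M}\qquad\text{if }\big||z|-\tau\big|\geq C_0\tau\lambda^{-2}.
\end{equation}
Moreover, uniformly over curves $z(\tau)$ with Lipschitz constant $v_0$,
\begin{equation}\label{eq:pulse}
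\int_\lambda^\infty|K_\lambda(\tau,z(\tau))|\,d\tau\les1 .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of surface measure on the sphere is $\sum_\pm e^{\pm ir}a_\pm(r)$ with $|a_\pm^{(k)}(r)|\les\la r\ra^{-\frac{n-1}2-k}$. Up to complex conjugation, $K_\lambda$ is therefore a sum of two integrals
$$\lambda^n\la\lambda z\ra^{-\frac{n-1}2}\int e^{-i\lambda u(\tau\mp|z|)-i(\tau/\lambda)e_\lambda(u)}a(u)\,du,\qquad e_\lambda(u)=\lambda(\la\lambda u\ra-\lambda u).$$
Here $a$ ranges over a bounded subset of $C_c^\infty(0,\infty)$. On its support $e_\lambda$ is bounded in $C^\infty$, and $e_\lambda''\approx1$.

Let $h=\lambda\big||z|-\tau\big|$. If $h\geq C_0\tau/\lambda$ with $C_0$ large, integration by parts bounds the integrals by $\la h\ra^{-M}$. Since $\la\lambda\tau\ra\les\la\lambda z\ra\la h\ra$ and $\la\tau/\lambda\ra\les\la h\ra$, this gives \eqref{eq:offcone}. If $h\leq C_0\tau/\lambda$ and $\lambda^2\geq2C_0$, then $|z|\approx\tau$, and van der Corput's lemma bounds the integrals by $\la\tau/\lambda\ra^{-1/2}$. For bounded $\lambda$, stationary phase in $\R^n$ gives $|K_\lambda|\les\la\tau\ra^{-n/2}$, since $\la\xi\ra$ has non-degenerate Hessian. This last argument also covers the cut-offs $\chi_1$ and $\wt\chi_1$, so \eqref{eq:dlambda} follows.

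For \eqref{eq:pulse}, note that $\tau-|z(\tau)|$ increases at a rate of at least $1-v_0$. By the two kernel bounds, the integral over $[S,2S]$ with $S\geq\lambda$ is at most a constant times
$$d_\lambda(S)(S\lambda^{-2}+\lambda^{-1})\approx(\lambda/S)^{\frac{n-2}2}.$$
As $n\geq3$, we may sum over dyadic $S$.
\end{proof}

Fix $v_1\in(v_0,1)$. Fix also a dyadic $\lambda_0\geq4$ so large that $C_0\lambda_0^{-2}\leq1-v_1$ and $|v(\xi)|\geq v_1$ for $|\xi|\geq\lambda_0/4$. Put $\chi_{hi}=\sum_{\lambda\geq\lambda_0}\chi_\lambda$ and $w_t=\la x\ra_t^{-n}$.

\begin{lemma}\label{lem:local}
For $\sigma>0$ and $\tau=t-s\geq0$,
\begin{gather}
\|\la x\ra_t^{-\sigma}e^{\pm i\tau\la p\ra}\chi_{hi}\la x\ra_s^{-\sigma}\|_{2\to2}\les\la\tau\ra^{-\sigma},\label{eq:hilocal}\\
\|w_te^{\pm i\tau\la p\ra}w_s\|_{2\to2}+\|w_tU_0(\tau)w_s\|_{2\to2}\les\la\tau\ra^{-\frac n2}.\label{eq:freelocal}
\end{gather}
\end{lemma}

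\begin{proof}
Let $\tau\geq1$ and $c=(v_1-v_0)/2$. Outside the balls of radius $c\tau$ about $q(t)$ and $q(s)$, the corresponding weight is $O(\tau^{-\sigma})$, and we use unitarity. If $x$ and $y$ lie in these balls, then $|x-y|\leq v_1\tau$, and the kernel is $O(\tau^{-M})$ by \eqref{eq:offcone}. This proves \eqref{eq:hilocal}. For \eqref{eq:freelocal} we add the $L^1\to L^\infty$ bound for the low frequencies, and use that $\Pi_\pm(p)$ is bounded on weighted $L^2$ spaces.
\end{proof}

The bound \eqref{eq:pulse} will control waves that travel for a time longer than $\lambda$ after they are scattered. For shorter times we conjugate the potential by the free flow.

\begin{lemma}\label{lem:conj}
Let $b\in\mV$ be scalar, and let $\lambda,\mu\geq2$ with $\lambda\approx\mu$. The kernel $k_\tau(x,y)$ of $e^{-i\eps\tau\la p\ra}\chi_\mu b(t-\tau)\chi_\lambda e^{i\eps\tau\la p\ra}$ satisfies
$$\int|k_\tau(x,y)|\,dy\les\big\la|x-q(t-\tau)|-\tau\big\ra^{-2}\qquad\text{for }0\leq\tau\leq\mu .$$
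\end{lemma}

\begin{proof}
By complex conjugation we may take $\eps=1$. Let $z=x-q(t-\tau)$ and $b_0=b(t-\tau,\cdot+q(t-\tau))$. The operator has the left symbol $h(z-\tau\xi/|\xi|,\xi)$, where
$$h(y,\xi)=\frac{\chi_\lambda(\xi)}{(2\pi)^n}\int e^{iy\cdot\eta-i\tau\varrho(\xi,\eta)}\chi_\mu(\xi+\eta)\widehat{b_0}(\eta)\,d\eta$$
and
$$\varrho=\la\xi+\eta\ra-\la\xi\ra-\frac{\eta\cdot\xi}{|\xi|}
=\eta\cdot\Big(v(\xi)-\frac\xi{|\xi|}\Big)+\int_0^1(1-u)\,\eta\cdot\nabla v(\xi+u\eta)\eta\,du .$$
Peetre's inequality gives $|\partial_\xi^\gamma\partial_\eta^{\gamma'}\varrho|\les\lambda^{-1-|\gamma|}\la\eta\ra^{C(\gamma,\gamma')}$ for $|\xi|\approx\lambda$. Since $\tau\les\lambda$ and $\widehat{b_0}$ is a Schwartz function,
$$|\partial_y^{\gamma'}\partial_\xi^\gamma h(y,\xi)|\les\lambda^{-|\gamma|}\la y\ra^{-M}.$$

Take a smooth partition of unity on the sphere, subordinate to caps of radius $c\la\tau\ra^{-1}$ with $c$ small. Choose the centers $\omega$ of the caps to be separated by a comparable distance. Over the cap at $\omega$ use the linear coordinates $\xi=\lambda(u_1\omega+u'/\la\tau\ra)$, with $u'\perp\omega$. In these coordinates the corresponding piece of the symbol has bounded support, and $\xi/\lambda$ and $\tau(\xi/|\xi|-\omega)$ are bounded in $C^\infty$ there. So every $u$-derivative of the piece is $O(\la z-\tau\omega\ra^{-M})$.

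The $L^1$ norm of an inverse Fourier transform is unchanged by linear changes of variables. Hence
$$\int|k_\tau(x,y)|\,dy\les\sum_\omega\la z-\tau\omega\ra^{-M}.$$
The points $\tau\omega$ lie on the sphere of radius $\tau$, and each unit ball contains a bounded number of them. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:born}]
Suppose that $\lambda/\mu\notin[\frac18,8]$ or that $\min(\lambda,\mu)=1$. Then the smoothness and decay of $b$ give $\|\chi_\mu b(r)\chi_\lambda\|_{\infty\to1}\les(\lambda+\mu)^{-M}$. The claim follows from Lemma~\ref{lem:kernel}, applied to both propagators, and \eqref{eq:elem}. We may therefore assume that $\lambda\approx\mu$ and that both are at least $2$.

First let $\eps'=-\eps$. Denote the input and output frequencies by $\xi$ and $\xi'$. The exponentials depend on $r$ through $e^{-i\eps r(\la\xi'\ra+\la\xi\ra)}$, and we integrate by parts $J=2n+2$ times in $r$. This produces operators whose kernels on the Fourier side are
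$$\chi_\mu(\xi')\chi_\lambda(\xi)(\la\xi'\ra+\la\xi\ra)^{-j}\;\widehat{\partial_r^kb}(r,\xi'-\xi).$$
The factor in front of $\widehat{\partial_r^kb}$ has an inverse Fourier transform of norm $O(\lambda^{-j})$ in $L^1(\R^{2n})$. Each such operator is thus a superposition of multiplications by $\partial_r^kb(r)$, composed on both sides with translations. Its norm is $O(\lambda^{-j})$ on $L^1$, on $L^\infty$, and from $L^\infty$ to $L^1$. A boundary term is one of these operators composed with a single propagator over the time $t-s$, so it is $O(d_\lambda(t-s))$. By \eqref{eq:elem}, the remaining integral is $O(\lambda^{2n+2-J}\la t-s\ra^{-n/2})$, which also suffices.

Now let $\eps'=\eps$. Transposing the kernel and replacing $r$ by $s+t-r$ exchanges the two halves of $[s,t]$. It is therefore enough to treat $\tau=t-r\leq(t-s)/2$. Let $\|f\|_1=1$ and $u(r)=e^{-i\eps(r-s)\la p\ra}\wt\chi_\lambda f$. On this half of the interval, $\|u(r)\|_\infty\les d_\lambda(t-s)$. By \eqref{eq:pulse}, the times $\tau\geq\mu$ contribute at most a constant times
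$$d_\lambda(t-s)\int\la y\ra^{-n-1}\int_\mu^\infty|K_\mu(\tau,x-y-q(t-\tau))|\,d\tau\,dy\les d_\lambda(t-s).$$
For $\tau\leq\mu$, the integrand is the operator of Lemma~\ref{lem:conj} applied to $u(t)$. These times contribute at most a constant times
$$\|u(t)\|_\infty\int_0^\infty\big\la|x-q(t-\tau)|-\tau\big\ra^{-2}\,d\tau\les d_\lambda(t-s),$$
where we again used $v_0<1$.
\end{proof}

\section{High Energy}\label{sec:high}

We now reduce the full evolution to a single Born term. For families of operators indexed by $t\geq s$, write
$$(A*A')(t,s)=\int_s^tA(t,r)A'(r,s)\,dr .$$
A factor that depends on one time only, such as $V$, $w$ or $P$, is evaluated at the adjacent time. Thus $(VA)(t,s)=V(t)A(t,s)$ and $(AP)(t,s)=A(t,s)P(s)$. Identities are checked on Schwartz functions and extended by density. We call a family $R$ \emph{negligible of order} $K$ if
\begin{equation}\label{eq:negl}
\|R(t,s)\chi_\lambda\|_{L^1\to X_t^K}\les\lambda^{-K}\la t-s\ra^{-\frac n2}.
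\end{equation}

\begin{prop}\label{prop:par}
Let $V\in\mV$ and $K\geq n+2$. There is a family $\Omega$ such that, with
$$E=U_0-iU_0*\Omega,\qquad B=i(\Omega-VE),$$
we have $U=E+U*B$, the family $B$ is negligible of order $K$, and for every $\sigma$,
\begin{gather}
\|E(t,s)\chi_\lambda\|_{1\to\infty}\les d_\lambda(t-s),\label{eq:E1}\\
\|E(t,s)\|_{L^1\to X_t^{-K}}+\|w_tE(t,s)w_s\|_{2\to2}+\|\la x\ra_t^\sigma\Omega(t,s)w_s\|_{2\to2}\les\la t-s\ra^{-\frac n2}.\label{eq:E2}
\end{gather}
\end{prop}

Fix $s$, and put $e_\eps=e^{-i\eps(t-s)\la p\ra}$. All bounds below are uniform in $s$. We use smooth matrix-valued symbols $a(t,x,\xi)$, defined for $t\geq s$ and supported in $|\xi|\geq\lambda_0/2$. We say that $a\in\mP^k$ if for each $\gamma,\gamma'$ there is a $C$ with
$$|\partial_{t,x}^{\gamma'}\partial_\xi^\gamma a|\leq C\la x\ra_t^C\la\xi\ra^{k-|\gamma|}.$$
We say that $a\in\mS^k$ if the factor $\la x\ra_t^C$ can be replaced by $\la x\ra_t^{-M}$ for every $M$. Thus $V\mP^k\subset\mS^k$. We abbreviate $a(t,x,p)e_\eps$ to $ae_\eps$.

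Two kinds of terms will be discarded. First, suppose that all derivatives of $a$ in $x$ and $\xi$ are $O(\la x\ra_t^{-M}\la\xi\ra^{-J})$. Then the kernel of $\partial_x^\gamma a(t,x,p)\wt\chi_\lambda$ is $O(\lambda^{n+|\gamma|-J}\la x\ra_t^{-M}\la x-y\ra^{-M})$. By Lemma~\ref{lem:kernel} and \eqref{eq:elem},
\begin{equation}\label{eq:discard}
ae_\eps\text{ is negligible of order }K\text{ if }J\geq2K+2n+1.
\end{equation}
Second, $U_0(\tau)$ maps $W^{K+n+2,1}$ to $W^{K,\infty}$ with norm $O(\la\tau\ra^{-n/2})$. So if $R$ is negligible of order $K+n+2$, then $VU_0*R$ is negligible of order $K$.

The next lemma says that, to leading order, the Duhamel integral acts on symbols by integration along rays. Define
$$\mT_\eps b(t,x,\xi)=-i\,\Pi_\eps(\xi)\int_0^{t-s}b(t-\tau,x-\eps\tau v(\xi),\xi)\,d\tau .$$

\begin{lemma}\label{lem:response}
Let $b\in\mS^k$ with $k\leq0$. For each $K$ there are $a,a'\in\mP^{k-1}$ such that
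$$-iVU_0*(be_\eps)=V(\mT_\eps b+a)e_\eps+Va'e_{-\eps}+R,$$
where $R$ is negligible of order $K$.
\end{lemma}

\begin{proof}
Let $\eta$ be the Fourier variable dual to $x$. Using a smooth function of $\eta/|\xi|$, split $b=b^\flat+b^\sharp$, where $|\eta|\leq|\xi|/2$ on the Fourier support of $b^\flat$ and $|\eta|\geq|\xi|/4$ on that of $b^\sharp$. Then $b^\flat\in\mS^k$, while $b^\sharp$ lies in every $\mS^{-J}$. The contribution of $b^\sharp$ to the left side is negligible. Also $\mT_\eps b^\sharp\in\mP^{k-1}$, as shown in the proof of Lemma~\ref{lem:transport} below. We may therefore assume that $b=b^\flat$.

For $0\leq\theta\leq1$ let $\phi_\theta(\xi,\eta)=\int_0^1\eta\cdot v(\xi+u\theta\eta)\,du$. Then $\phi_1=\la\xi+\eta\ra-\la\xi\ra$, $\phi_0=\eta\cdot v(\xi)$, and $\nabla_\eta\phi_\theta=v(\xi+\theta\eta)$. Put
$$g_\pm^\theta(\tau,t,x,\xi)=\frac1{(2\pi)^n}\int e^{ix\cdot\eta\mp i\tau\phi_\theta(\xi,\eta)}\Pi_\pm(\xi+\theta\eta)\,\widehat b(t-\tau,\eta,\xi)\,d\eta .$$
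Computing on plane waves, we find that $-iU_0*(be_\eps)=(A+A')e_\eps$, where
$$A=-i\int_0^{t-s}g_\eps^1\,d\tau,\qquad A'=-i\int_0^{t-s}e^{2i\eps\tau\la\xi\ra}g_{-\eps}^1\,d\tau .$$
We claim that for $j=0,1$ and all $\gamma,\gamma',M$ there is a $C$ with
\begin{equation}\label{eq:g}
|\partial_\theta^j\partial_{\tau,t,x}^{\gamma'}\partial_\xi^\gamma g_\pm^\theta|\leq C\la\tau\ra^{-M}\la x\ra_t^C\la\xi\ra^{k-j-|\gamma|}.
\end{equation}

On $|\eta|\leq|\xi|/2$, the derivatives $\partial_\theta^j\partial_\xi^\gamma$ of $\phi_\theta$ and of $\Pi_\pm(\xi+\theta\eta)$ are $O(\la\eta\ra^2\la\xi\ra^{-j-|\gamma|})$, and so are all their $\eta$-derivatives. The derivative in \eqref{eq:g} therefore has the form
$$\int e^{i\Phi(\eta)}e^{i(x-q(t))\cdot\eta}c(\eta)\,d\eta,\qquad\Phi(\eta)=(q(t)-q(t-\tau))\cdot\eta\mp\tau\phi_\theta(\xi,\eta),$$
where the Schwartz seminorms of $c$ are $O(\la\tau\ra^{j+|\gamma|}\la\xi\ra^{k-j-|\gamma|})$. On the support of $c$ we have $|\xi+\theta\eta|\geq\lambda_0/4$, so $|\nabla\Phi|\geq(v_1-v_0)\tau$. All derivatives of $\Phi$ of positive order are $O(\tau)$. Each integration by parts thus gains $\tau^{-1}$ and costs at most $\la x\ra_t$. This proves \eqref{eq:g}.

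Since $\mT_\eps b=-i\int_0^{t-s}g_\eps^0\,d\tau$, the case $j=1$ of \eqref{eq:g} shows that $A-\mT_\eps b\in\mP^{k-1}$. In $A'$ we integrate by parts $J$ times in $\tau$. The boundary terms at $\tau=0$ belong to $\mP^{k-1}$. Those at $\tau=t-s$ have the form $e^{2i\eps(t-s)\la\xi\ra}a'$ with $a'\in\mP^{k-1}$, and they produce $a'e_{-\eps}$. The remainder is a constant multiple of
$$\la\xi\ra^{-J}\int_0^{t-s}e^{2i\eps\tau\la\xi\ra}\partial_\tau^Jg_{-\eps}^1\,d\tau .$$
By \eqref{eq:g}, each of its derivatives in $x$ and $\xi$ is $O(\la x\ra_t^C\la\xi\ra^{-J})$. After multiplication by $V$ it is negligible for large $J$, by \eqref{eq:discard}.
\end{proof}

The operator $V\mT_\eps$ does not lower the order of a symbol, so it has to be inverted exactly. This is possible for large $V$ because it is a Volterra operator along each ray.

\begin{lemma}\label{lem:transport}
For each $g\in\mS^k$ there is a $b\in\mS^k$ with $b=g+V\mT_\eps b$.
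\end{lemma}

\begin{proof}
Let $h=\sum_{j\geq1}(\mT_\eps V)^{j-1}\mT_\eps g$. It suffices to show that $h\in\mP^k$, for then we may take $b=g+Vh$. The $j$th term of the series is
$$(-i)^j\int_{0<\tau_1<\dots<\tau_j<t-s}\Pi_\eps V[\tau_1]\cdots\Pi_\eps V[\tau_{j-1}]\,\Pi_\eps g[\tau_j]\,d\tau_1\cdots d\tau_j,$$
where $[\tau]$ denotes evaluation at $(t-\tau,x-\eps\tau v(\xi))$.

Put $y(\tau)=x-\eps\tau v(\xi)-q(t-\tau)$. The component of $y(\tau)$ along $\xi$ is monotone, with speed at least $v_1-v_0$. Hence, uniformly in all parameters,
$$\int_0^\infty\la y(\tau)\ra^{-2}\,d\tau\les1,\qquad\la\tau\ra\les\la x\ra_t\la y(\tau)\ra .$$
A $\xi$-derivative of the $i$th factor costs at most $\la\tau_i\ra\la\xi\ra^{-1}$, and that factor decays rapidly in $y(\tau_i)$. So a derivative $\partial_x^{\gamma'}\partial_\xi^\gamma$ of total order $l$ of the $j$th term is bounded by
$$\frac{j^lC_l^j}{j!}\la x\ra_t^l\la\xi\ra^{k-|\gamma|}.$$
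This is summable in $j$. Time derivatives are bounded inductively from the equation $(\partial_t+\eps v\cdot\nabla_x)h=-i\Pi_\eps(g+Vh)$. Thus $h\in\mP^k$. The case $V=0$ shows that $\mT_\eps\mS^k\subset\mP^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:par}]
For a pair of symbols $b=(b_+,b_-)$ write $W[b]=\sum_\pm b_\pm e_\pm$. Let $\equiv$ denote equality up to a family that is negligible of order $K$. By \eqref{eq:discard}, $VU_0\equiv W[g^0]$, where $g_\pm^0=V\Pi_\pm\chi_{hi}\in\mS^0$.

Given $g^j\in\mS^{-j}$, use Lemma~\ref{lem:transport} to solve $b_\pm^j=g_\pm^j+V\mT_\pm b_\pm^j$. Lemma~\ref{lem:response} then provides $g^{j+1}\in\mS^{-j-1}$ with
$$W[b^j]+iVU_0*W[b^j]\equiv W[g^j]-W[g^{j+1}].$$
Let $J=2K+2n+1$, $b=\sum_{j<J}b^j\in\mS^0$, and $\Omega=W[b]$. Summing in $j$ and using \eqref{eq:discard}, we get $\Omega+iVU_0*\Omega\equiv VU_0$. This says that $B$ is negligible. Since $E(s,s)=I$ and $(i\partial_t-D_1-V)E=-iB$, Duhamel's formula gives $U=E+U*B$.

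To estimate $E$, use Fourier inversion in $\xi/\lambda$ to write
$$b_\pm(t,x,\xi)\wt\chi_\lambda(\xi)=\int b_{\pm,\lambda,y}(t,x)e^{iy\cdot\xi/\lambda}\,dy.$$
The seminorms \eqref{eq:class} of $b_{\pm,\lambda,y}$ are $O(\la y\ra^{-M})$, uniformly in $\lambda$. The multiplier $e^{iy\cdot p/\lambda}$ is a translation. Applying Proposition~\ref{prop:born} to each matrix entry, we obtain
$$\|\chi_\mu E(t,s)\chi_\lambda\|_{1\to\infty}\les\min(\lambda/\mu,\mu/\lambda)^Md_\lambda(t-s).$$
Summing in $\mu$ gives \eqref{eq:E1}. Summing in $\lambda$ gives $\|\chi_\mu E(t,s)\|_{1\to\infty}\les\mu^{n+1}\la t-s\ra^{-n/2}$. This implies the first bound in \eqref{eq:E2}, because $X_t^K\subset W^{n+2,1}$.

Finally, $\la x\ra_t^\sigma b_\pm(t,x,p)w_t^{-1}$ is a pseudodifferential operator of order zero, so it is uniformly bounded on $L^2$. The other two bounds in \eqref{eq:E2} now follow from \eqref{eq:freelocal} and \eqref{eq:elem}.
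\end{proof}

The construction is explicit. In particular, $\Omega$ and $B$ are measurable in $(t,s)$. If $q=0$ and $V$ is $T$-periodic, they are invariant under $(t,s)\mapsto(t+T,s+T)$.

\begin{corollary}\label{cor:structure}
In the setting of Proposition~\ref{prop:par} there are families $E'$ and $B'$ with $U=E'+B'*U$ and
$$\|E'(t,s)\|_{X_s^K\to L^\infty}+\|B'(t,s)\|_{X_s^{-K}\to L^\infty}\les\la t-s\ra^{-\frac n2}.$$
If $P(t)$ is a bounded family of operators on $L^2$ with $PU=UP$, then
\begin{equation}\label{eq:structure}
UP=PE+(E'P)*B+B'*(UP)*B .
\end{equation}
\end{corollary}

\begin{proof}
The family $U(-s,-t)^*$ is the propagator of an equation of the form \eqref{eq:dirac}. Its matrices are $-\alpha_j$ and $-\beta$, its potential is $-V(-t)^*$, and its path is $q(-t)$. Let $\wt E$ and $\wt B$ be given by Proposition~\ref{prop:par} for that equation, and set $E'(t,s)=\wt E(-s,-t)^*$ and $B'(t,s)=\wt B(-s,-t)^*$. The first assertions follow by taking adjoints. To get \eqref{eq:structure}, substitute $UP=E'P+B'*(UP)$ into the right side of $UP=PE+(UP)*B$.
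\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Use \eqref{eq:structure} with $P=I$. The first term is controlled by \eqref{eq:E1}. By unitarity, $U(t,s)$ is uniformly bounded from $X_s^K$ to $X_t^{-K}$. Since $\la\tau\ra^{-n/2}$ is integrable, \eqref{eq:negl} shows that the other two terms, composed with $\chi_\lambda$, are $O(\lambda^{-K})$.
\end{proof}

\section{Dispersive Bounds for General Time Dependence}\label{sec:general}

By \eqref{eq:structure}, it remains to show that local decay $o(\rho_n)$ improves itself to $O(\tau^{-n/2})$. This rests on a scalar lemma. In it, $*$ is convolution on $[0,\infty)$ and $\delta_0$ is the unit mass at the origin.

\begin{lemma}\label{lem:gap}
Let $g\geq0$ be bounded and measurable on $[0,\infty)$, and suppose that
\begin{equation}\label{eq:gap}
\tau g(\tau)\leq C\big[(\delta_0+g)*\la\cdot\ra^{1-\frac n2}*(\delta_0+g)\big](\tau).
\end{equation}
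If $g(\tau)=o(\rho_n(\tau))$ as $\tau\to\infty$, then $g(\tau)\les\la\tau\ra^{-n/2}$.
\end{lemma}

\begin{proof}
We first show that $g$ is integrable. For $0<y\leq\frac12$, let $L(y)=1+\int_0^\infty e^{-y\tau}g(\tau)\,d\tau$. Taking Laplace transforms in \eqref{eq:gap} gives
$$\Big(\frac1L\Big)'(y)=-\frac{L'(y)}{L(y)^2}\leq C\int_0^\infty e^{-y\tau}\la\tau\ra^{1-\frac n2}\,d\tau\les\frac1{\rho_n(1/y)} .$$
If $g$ were not integrable, then $1/L(y)$ would tend to zero with $y$. Integrating from zero would give $L(y)\gtrsim\rho_n(1/y)/y$. But $g=o(\rho_n)$ implies that $L(y)=o(\rho_n(1/y)/y)$ as $y\to0$. Hence $g\in L^1$.

Now let $A_S=\sup_{\tau\leq S}\la\tau\ra^{n/2}g(\tau)$. In the convolution in \eqref{eq:gap}, one of the three arguments is at least $\tau/3$. For $1\leq\tau\leq S$ this gives
$$\tau g(\tau)\les\tau^{1-\frac n2}+A_S\tau^{-\frac n2}\int_0^\tau\la r\ra^{1-\frac n2}\,dr .$$
Therefore $\la\tau\ra^{n/2}g(\tau)\leq C'(1+A_S\tau^{-1/2})$, with $C'$ independent of $S$. We use this when $\tau^{1/2}\geq2C'$, and the boundedness of $g$ otherwise. The result is $A_S\leq C''+A_S/2$, so $A_S$ is bounded independently of $S$.
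\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:general}]
If b) holds, then summing in $\lambda$ gives a) with $K=n+2$ and the rate $\tau^{-n/2}$.

Assume a). We may increase $K$, so let $K\geq n+2$. The projections $P(t)$ are uniformly bounded on $L^\infty$, on $X_t^K$, and on the weighted $L^2$ spaces centered at $q(t)$. Convolution with $\la\cdot\ra^{-n/2}$ preserves the class of bounded functions that are $o(\rho_n)$. Multiplication by $w_t$ maps $L^2$ to $L^1$ and $L^\infty$ to $L^2$. So \eqref{eq:structure} and \eqref{eq:E2} give
$$\sup_s\|w_{s+\tau}U(s+\tau,s)P(s)w_s\|_{2\to2}=o(\rho_n(\tau)).$$

Next we damp the complement of $P$. Let $\kappa=1+\sup_t\|V(t)\|_{2\to2}$. The propagator for the perturbation $V-i\kappa(I-P)$ is
$$U_\kappa(t,s)=U(t,s)P(s)+e^{-\kappa(t-s)}U(t,s)(I-P(s)),$$
and the second term is $O(e^{-(t-s)})$ on $L^2$. Put
$$G=wU_\kappa w,\qquad G_0=wU_0w,\qquad A=-iw^{-1}\big(V-i\kappa(I-P)\big)w^{-1}.$$
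The operators $A(t)$ are uniformly bounded on $L^2$, and Duhamel's formula reads
$$G=G_0+G_0*AG=G_0+G*AG_0 .$$
Let $\dot G(t,s)=(t-s)G(t,s)$, and define $\dot G_0$ in the same way. Multiplication by $t-s$ is a derivation for the product $*$. Writing $\mathbf 1$ for the unit of this product, we get from the first Duhamel identity that
$$(\mathbf 1-G_0A)*\dot G=\dot G_0*(\mathbf 1+AG).$$
The second identity says that $(\mathbf 1+GA)*(\mathbf 1-G_0A)=\mathbf 1$. Hence
$$\dot G=(\mathbf 1+GA)*\dot G_0*(\mathbf 1+AG).$$

By \eqref{eq:freelocal}, the lower semicontinuous function $g(\tau)=\sup_s\|G(s+\tau,s)\|_{2\to2}$ satisfies the hypotheses of Lemma~\ref{lem:gap}. We conclude that
\begin{equation}\label{eq:fastlocal}
\|w_tU(t,s)P(s)w_s\|_{2\to2}\les\la t-s\ra^{-\frac n2}.
\end{equation}
Now return to \eqref{eq:structure}. By \eqref{eq:fastlocal} and \eqref{eq:elem}, the last two terms are $O(\la t-s\ra^{-n/2})$ from $L^1$ to $L^\infty$. The first term is controlled by \eqref{eq:E1}. Since $\la\tau\ra^{-n/2}\les d_\lambda(\tau)$, this proves b).
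\end{proof}

The optimality of $\rho_n$ is proved at the end of Section~\ref{sec:per}.

\section{Resolvent Expansions for Periodic Potentials}\label{sec:res}

From now on $q=0$, and $V\in\mV$ is self-adjoint and $T$-periodic. Let $L^{2,\sigma}=\la x\ra^{-\sigma}L^2$ and $\fh^\sigma=L^2((0,T);L^{2,\sigma})$, where $\sigma\geq n$ is large and fixed. For a family $A(t,s)$ that is invariant under translation by $T$, define
$$(A_kf)(t)=-i\int_0^T\mathbf 1_{r<t+kT}\,A(t+kT,r)f(r)\,dr,\qquad\widehat A(z)=\sum_{k\geq0}z^kA_k .$$
With this normalization, the transform of $-iA*A'$ is $\widehat A\,\widehat{A'}$.

Set $\mR_0=\widehat{U_0}$ and $\mR_V=\widehat U$, viewed as operators from $\fh^\sigma$ to $\fh^{-\sigma}$. These are the Floquet resolvents, parametrized by $z=e^{i\mathcal ET}$, where $\mathcal E$ is the quasi-energy. The thresholds correspond to $z_\pm=e^{\pm iT}$. By \eqref{eq:freelocal}, $\mR_0$ is norm continuous on $|z|\leq1$. On $\fh^\sigma$ define
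$$\mM(z)=I-V\mR_0(z).$$
For $|z|<1$, unitarity and Duhamel's formula give
\begin{equation}\label{eq:resid}
\|\mR_V(z)\|\les(1-|z|)^{-1},\qquad\mM^{-1}=I+V\mR_V,\qquad\mR_V=\mR_0\mM^{-1}.
\end{equation}
The map $\psi\mapsto V\psi$ identifies the solutions of \eqref{eq:outgoing} with $\ker\mM(z_\pm)$. So a threshold is regular exactly when this kernel is trivial.

There is no local smoothing to make $V\mR_0$ compact. The parametrix takes its place.

\begin{lemma}\label{lem:fred}
For $|z|\leq1$, the operator $\mM(z)$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:par} with $K\geq\sigma+n$. By \eqref{eq:E2}, $\widehat\Omega(z)$ is bounded on $\fh^\sigma$ for $|z|\leq1$. We have $\widehat E=\mR_0(I+\widehat\Omega)$, and therefore
$$\mM(I+\widehat\Omega)=I+\widehat\Omega-V\widehat E=I-i\widehat B .$$
The embedding $X_t^K\subset L^{2,\sigma}$ is Hilbert--Schmidt, and $L^{2,\sigma}\subset L^1$. So $B_k$ is Hilbert--Schmidt on $\fh^\sigma$, with norm $O(\la k\ra^{-n/2})$, and $\widehat B(z)$ is compact. It follows that $\mM(z)$ has closed range of finite codimension. The index of semi-Fredholm operators is locally constant \cite[IV.5]{K}, and $\mM(z)$ is invertible for $|z|<1$. The lemma follows.
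\end{proof}

Fix $z_0$ with $|z_0|=1$, and write $z=z_0e^{-\zeta}$, where $\zeta$ lies in a small half-disc $\operatorname{Re}\zeta>0$, $|\zeta|<\delta$. If $z_0\neq z_\pm$, put $\ell=0$. If $z_0$ is a threshold, put
$$\ell(\zeta)=\zeta^{\frac n2-1}\quad(n\text{ odd}),\qquad\ell(\zeta)=\zeta^{\frac n2-1}\log\zeta\quad(n\text{ even}).$$
For an analytic function $f$, we write $f=O_*(h)$ if $\|\partial_\zeta^jf\|\les|h(\zeta)||\zeta|^{-j}$ for $0\leq j\leq2n$. The letter $\Theta$ denotes an analytic operator-valued function with at least $2n$ bounded derivatives. It may change from one occurrence to the next.

\begin{lemma}\label{lem:R0}
If $\sigma$ is large enough, then $\mR_0=\Theta+\ell\Theta$, where both functions $\Theta$ have $3n$ bounded derivatives.
\end{lemma}

\begin{proof}
As operators from $L^{2,\sigma}$ to $L^{2,-\sigma}$, we have for $\tau\geq1$
$$U_0(\tau)=\sum_\pm e^{\mp i\tau}\sum_{0\leq j<3n}\tau^{-\frac n2-j}C_j^\pm+O(\tau^{-\frac n2-3n}).$$
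Indeed, the high frequencies are part of the error by \eqref{eq:hilocal}. For the low frequencies we apply stationary phase at $\xi=0$, with $e^{i(x-y)\cdot\xi}$ included in the amplitude. The coefficients and the remainder grow at most polynomially in $x-y$.

It follows that $(U_0)_k$ is a finite sum of terms $z_\pm^{-k}k^{-n/2-j}$ with bounded operator coefficients, plus an error $O(k^{-n/2-3n})$. The error contributes a function with $3n$ bounded derivatives. The polylogarithm $\sum_kk^{-a}e^{-k\zeta}$ continues analytically across the imaginary axis away from $2\pi i\Z$. Near $\zeta=0$ it is an analytic function plus a multiple of $\zeta^{a-1}$, or of $\zeta^{a-1}\log\zeta$ when $a$ is an integer. This proves the lemma.
\end{proof}

To invert $\mM$ we use a finite-dimensional reduction, as in \cite{JN}. The first bound in \eqref{eq:resid} then limits the singularity, so we do not have to separate the different kinds of obstruction.

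\begin{prop}\label{prop:exp}
Let $\nu=\dim\ker\mM(z_0)$. For small $\delta$,
\begin{equation}\label{eq:fesh}
\mR_V=\Gamma_0+\Gamma_1\mN^{-1}\Gamma_2,\qquad\Gamma_i=\Theta+\ell\Theta+O_*(\ell^2),\qquad\mN^{-1}=O_*(\zeta^{-1}),
\end{equation}
where $\mN(\zeta)$ is a $\nu\times\nu$ matrix. Furthermore, there is a finite rank operator $R_{z_0}$, which vanishes if $\nu=0$, such that
$$\mR_V-\zeta^{-1}R_{z_0}=\begin{cases}
\Theta&\text{if }z_0\neq z_\pm,\\
\Theta+\ell\Theta+O_*(\ell^2)&\text{at a regular threshold},\\
O_*(1/\ell)&\text{at any threshold, if }n=3,4,\\
\Theta+\zeta^{-2}\ell\Theta+O_*(\zeta^{-3}\ell^2)&\text{at any threshold, if }n\geq5 .
\end{cases}$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fred}, we may choose $S_+:\fh^\sigma\to\C^\nu$ that is bijective on $\ker\mM(z_0)$, and $S_-:\C^\nu\to\fh^\sigma$ that is bijective onto a complement of the range of $\mM(z_0)$. Then $Y=(\mM+S_-S_+)^{-1}$ exists for small $\zeta$, including $\zeta=0$. With $\mN=I-S_+YS_-$, we have
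$$\mM^{-1}=Y+YS_-\mN^{-1}S_+Y,\qquad\mN^{-1}=I+S_+\mM^{-1}S_- .$$
This gives the first formula in \eqref{eq:fesh}, with $\Gamma_0=\mR_0Y$, $\Gamma_1=\mR_0YS_-$ and $\Gamma_2=S_+Y$. By Lemma~\ref{lem:R0} and a Neumann series, $Y$, $\mN$ and the $\Gamma_i$ all have the form
$$\Theta+\ell\Theta+\ell^2\Theta+O_*(\ell^3).$$
These functions $\Theta$ have $3n$ bounded derivatives, and at most two derivatives are used up below in divisions by $\zeta$. If $\nu=0$, then $\mR_V=\Gamma_0$ and we are done.

Let $\nu>0$. Each $f\in\ker\mM(z_0)$ satisfies $f=Y(0)S_-S_+f$, so $\mN(0)=0$. By \eqref{eq:resid},
\begin{equation}\label{eq:axis}
\|\zeta\mN(\zeta)^{-1}\|\les1\qquad\text{for small real }\zeta>0 .
\end{equation}
Put $\Lambda=\ell/\zeta$.

Suppose first that $z_0\neq z_\pm$ or that $n\geq5$. Then $\Lambda\to0$ as $\zeta\to0$, and $\mN/\zeta=\Theta+\Lambda\Theta+O_*(\Lambda^2)$. The limit of this matrix at $\zeta=0$ is invertible, by \eqref{eq:axis}. So $\zeta\mN^{-1}$ has the same form on the whole half-disc, and hence so does $\zeta\mR_V$. Let $R_{z_0}$ be the limit of $\zeta\mR_V$ at zero, which has rank at most $\nu$. Dividing by $\zeta$ gives the stated expansions.

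Now let $z_0$ be a threshold and let $n=3$ or $4$. Then $\Lambda$ is $\zeta^{-1/2}$ or $\log\zeta$, so $|\Lambda|\to\infty$. There are constant matrices $A_0$ and $A_1$ with
$$\mN/\zeta=\Lambda A_1+A_0+O_*(\zeta^{1/2}).$$
By \eqref{eq:axis}, the matrix $(\Lambda A_1+A_0)^{-1}$ exists and stays bounded as $\Lambda$ tends to infinity along a real half-line. It is a rational function of $\Lambda$, so it equals $Q(1/\Lambda)$ with $Q$ analytic at the origin. On the whole half-disc we therefore have
$$\zeta\mN^{-1}=Q(1/\Lambda)+O_*(\zeta^{1/2})=Q(0)+O_*(1/\Lambda).$$
Since $\Gamma_i=\Gamma_i(0)+O_*(\zeta^{1/2})$, the claim follows with $R_{z_0}=\Gamma_1(0)Q(0)\Gamma_2(0)$.
\end{proof}

\begin{corollary}\label{cor:rates}
The projection $P_{pp}(s)$ has finite rank. For $k\geq2$, the norm of $(UP_c)_k$ from $\fh^\sigma$ to $\fh^{-\sigma}$ is $O(r_n(k))$. It is $O(k^{-n/2})$ if both thresholds are regular.
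\end{corollary}

\begin{proof}
Let $\mathcal U=U(T,0)$ and $\mathcal Jf=\int_0^TU(0,r)f(r)\,dr$. The map $\mathcal J:\fh^\sigma\to L^2$ has dense range, and $U_k=-i\mathcal J^*\mathcal U^k\mathcal J$ for $k\geq1$. Let $\zeta\to0$ along the real axis. The spectral theorem shows that $R_{z_0}=-i\mathcal J^*P_{z_0}\mathcal J$, where $P_{z_0}$ is the projection onto $\ker(\mathcal U-z_0^{-1})$. Thus $P_{z_0}$ has finite rank.

By Proposition~\ref{prop:exp}, $\mR_V$ is bounded near all other points of the circle that are close to $z_0$. So the eigenvalues of $\mathcal U$ have no accumulation point, and $P_{pp}$ has finite rank. The transform of $UP_{pp}$ is a constant plus $\sum_{z_0}R_{z_0}z/(z_0-z)$. Hence, near each $z_0$, the transform $\mR_c$ of $UP_c$ equals $\mR_V-\zeta^{-1}R_{z_0}+\Theta$.

By Cauchy's formula,
$$k^n\|(UP_c)_k\|\les\int_{|z|=e^{-1/k}}\|(z\partial_z)^n\mR_c(z)\|\,|dz| .$$
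The integrand is bounded away from the thresholds. Note that $\partial_\zeta^n\ell$ contains no logarithm, and neither does $\partial_\zeta^n(\zeta^{-2}\ell)$ when $n\geq5$. So the integrand is $O(|\zeta|^{-\frac n2-1})$ near a regular threshold. Near any threshold it is $O(|\zeta|^{-n}/|\ell|)$ if $n=3,4$, and $O(|\zeta|^{-\frac n2-3})$ if $n\geq5$. Integrating along $\operatorname{Re}\zeta=1/k$ gives the stated bounds.
\end{proof}

\section{Dispersive Bounds for Periodic Potentials}\label{sec:per}

We now insert these expansions into \eqref{eq:structure}, with $K\geq\sigma+n$. By periodicity we may assume that $s\in[0,T)$ and $t\in[kT,(k+1)T)$. For $j\geq0$ define $\mathcal B_j:L^1\to\fh^\sigma$ and $\mathcal A_j:\fh^{-\sigma}\to L^\infty$ by
$$(\mathcal B_jf)(r)=B(r+jT,s)f,\qquad\mathcal A_jh=i\int_0^TB'(t,r+(k-j)T)h(r)\,dr .$$
Here $B$ and $B'$ are set to zero when their time arguments are in the wrong order. Both operators have norm $O(\la j\ra^{-n/2})$. For $P=I$ or $P=P_c$,
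\begin{equation}\label{eq:discrete}
(B'*(UP)*B)(t,s)=\sum_{j_1+j_2+j_3=k}\mathcal A_{j_1}(UP)_{j_2}\mathcal B_{j_3}.
\end{equation}

We need two more lemmas. The first controls the bound states.

\begin{lemma}\label{lem:eig}
Let $\psi(t)=U(t,0)\psi(0)$, where $\psi(0)$ is an eigenvector of $U(T,0)$. Then $\psi$ and all its derivatives are bounded, and
$$|\la E(t,s)f,\psi(t)\ra|\les\la t-s\ra^{1-\frac n2}\|f\|_1,\qquad\|E'(t,s)\psi(s)\|_\infty\les\la t-s\ra^{1-\frac n2}.$$
If the eigenvalue is not $e^{\pm iT}$, then $\psi(t)$ is bounded in the Schwartz class.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function. Pairing $U=E+U*B$ with $\psi(t)$ gives
$$\la f,\psi(s)\ra=\la E(t,s)f,\psi(t)\ra+\int_s^t\la B(r,s)f,\psi(r)\ra\,dr .$$
The identity $U=E+U*B$ also shows that $E(t,s)f$ is bounded in $L^2$. It tends to zero in $L^\infty$ as $t\to\infty$, by \eqref{eq:E1}. The orbit of $\psi$ is precompact in $L^2$, so the first term on the right tends to zero. Hence
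$$\la E(t,s)f,\psi(t)\ra=\int_t^\infty\la B(r,s)f,\psi(r)\ra\,dr .$$
This proves the first estimate. The second is the same estimate for the time-reversed equation. Taking $t=s$ and using \eqref{eq:negl} gives $\|\chi_\lambda\psi(s)\|_\infty\les\lambda^{-K}$, where $K$ is arbitrary. So all spatial derivatives of $\psi$ are bounded, and the equation controls the time derivatives.

Expand $\psi=\sum_je^{-i\mathcal E_jt}\psi_j(x)$ and $V\psi=\sum_je^{-i\mathcal E_jt}f_j(x)$, where $\mathcal E_j=\mathcal E_0+2\pi j/T$. Every Schwartz seminorm of $f_j$ decays rapidly in $j$. From $(D_1-\mathcal E_j)\psi_j=-f_j$ we get
$$(|\xi|^2+1-\mathcal E_j^2)\widehat{\psi_j}(\xi)=-(\alpha\cdot\xi+\beta+\mathcal E_j)\widehat{f_j}(\xi).$$
If the eigenvalue is not $e^{\pm iT}$, then $\inf_j|\mathcal E_j^2-1|>0$. When $\mathcal E_j^2>1$, the right side must vanish on the sphere $|\xi|^2=\mathcal E_j^2-1$, because $\psi_j\in L^2$. In all cases, then, division by $|\xi|^2+1-\mathcal E_j^2$ produces a Schwartz function, with at most a polynomial loss in $j$ in each seminorm. The series for $\psi$ therefore converges in the Schwartz class.
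\end{proof}

The second lemma extracts the finite rank term. Let $a_n=\min(\frac n2,n-2)$.

\begin{lemma}\label{lem:rank}
There are operators $F'(t,s)$ of uniformly bounded rank with
$$\|(B'*U*B)(t,s)-F'(t,s)\|_{1\to\infty}\les\la t-s\ra^{-a_n+}.$$
\end{lemma}

\begin{proof}
For bounded $k$ we take $F'=0$, so let $k$ be large. The sum \eqref{eq:discrete} with $P=I$ is the $k$th Taylor coefficient of $(\sum z^j\mathcal A_j)\mR_V(z)(\sum z^j\mathcal B_j)$. We compute it on the circle $|z|=e^{-1/k}$. Use a fixed smooth partition of unity in the angle, such that \eqref{eq:fesh} holds on each arc with $\zeta=1/k+i\theta$.

Suppose that a function supported on such an arc has $l$th derivative $O((|\theta|+1/k)^{a-l})$ for $l\leq2n$. A dyadic decomposition in $\theta$ bounds its $j$th Fourier coefficient by a constant times
\begin{equation}\label{eq:dyadic}
\sum_{h\text{ dyadic},\ 1/k\leq h\leq1}h^{a+1}\la hj\ra^{-2n}.
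\end{equation}
It follows that smooth cut-offs of the $\Gamma_i$ have Fourier coefficients $O(\la j\ra^{-\frac n2+})$, uniformly in $k$. This decay is preserved by convolution. So $\Gamma_0$ contributes $O(k^{-\frac n2+})$.

For each arc, what remains is a term $(\mathsf a*\gamma*\mathsf b)_k$, where the convolution is on $\Z$. The operators $\mathsf a_j:\C^\nu\to L^\infty$ and $\mathsf b_j:L^1\to\C^\nu$ are $O(\la j\ra^{-\frac n2+})$, and the $\gamma_j$ are the Fourier coefficients of a cut-off of $\mN^{-1}$. Let $\Delta$ be the difference operator on sequences. Applying \eqref{eq:dyadic} with $a=-1$, $0$ and $n$ gives
$$\|\gamma\|_{\ell^\infty}+\|\Delta\gamma\|_{\ell^1}\les\log k,\qquad|\Delta^{n+1}\gamma_j|\les\la j\ra^{-n-1}.$$

Split $\mathsf b=\mathsf b^<+\mathsf b^>$, where $\mathsf b^<$ is the restriction to $|j|\leq k/4$. For $\|f\|_1=1$, let $h^<=\gamma*\mathsf b^<f$, $h^>=\gamma*\mathsf b^>f$ and $h=h^<+h^>$. Impose on $f$ the $(n+1)\nu$ continuous linear conditions
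$$\sum_jj^l\,\mathsf b_j^<f=0\quad(0\leq l<n),\qquad h_k=0 .$$
Put $\mathsf m=\sum_{1\leq j\leq k}j^{1-n/2}$. The bounds on $\gamma$ give, for all $j$,
$$|h_j^>|\les k^{1-\frac n2+},\qquad|\Delta h_j^>|\les k^{-\frac n2+}.$$
The condition with $l=0$ gives
$$\|h^<\|_{\ell^1}\les\|\Delta\gamma\|_{\ell^1}\sum_j|j|\,\|\mathsf b_j^<\|\les\mathsf m\,k^{0+}.$$
When $|j-k|\leq k/2$, only the values $\gamma_i$ with $i\approx k$ enter $\Delta h_j^<$. The discrete Taylor formula and the moment conditions then give
$$|\Delta h_j^<|\les k^{-n-1}\sum_i|i|^n\|\mathsf b_i^<\|\les k^{-\frac n2+}.$$
Since $h_k=0$, it follows that $|h_j|\les|j-k|\,k^{-\frac n2+}$ for $|j-k|\leq k/2$. We split $\sum_j\mathsf a_{k-j}h_j$ into this range, the rest of $h^<$, and the rest of $h^>$. This yields
$$\|(\mathsf a*h)_k\|_\infty\les\mathsf m\,k^{-\frac n2+}+k^{-\frac n2+}\|h^<\|_{\ell^1}+k^{1-\frac n2+}\|h^>\|_{\ell^\infty}\les k^{-a_n+}.$$

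So $(\mathsf a*\gamma*\mathsf b)_k$ has norm $O(k^{-a_n+})$ on a closed subspace of $L^1$ of codimension at most $(n+1)\nu$. A bounded operator from a subspace of a Banach space into $L^\infty$ extends to the whole space with comparable norm, because $L^\infty$ is injective \cite[Section 4.3]{AK}. The original operator differs from this extension by an operator of rank at most $(n+1)\nu$. Summing over the finitely many arcs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The rank of $P_{pp}$ is finite by Corollary~\ref{cor:rates}.

If the thresholds are regular, then $R_{z_\pm}=0$, so $e^{\pm iT}$ are not eigenvalues of $U(T,0)$. By Lemma~\ref{lem:eig}, the family $P_c$ is admissible. By Corollary~\ref{cor:rates} and \eqref{eq:discrete}, the last two terms of \eqref{eq:structure} with $P=P_c$ are $O(\la\tau\ra^{-n/2})$ from $L^1$ to $L^\infty$. Together with \eqref{eq:E1}, this proves the first bound in i). The second follows by summing in $\lambda$, since $d_\lambda(\tau)\leq\lambda^{\frac{n+1+\theta}2}\tau^{-\frac{n-1+\theta}2}$.

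For ii), write \eqref{eq:structure} as
$$UP_c-E=-P_{pp}E+E'*B-(E'P_{pp})*B+B'*(UP_c)*B .$$
By Lemma~\ref{lem:eig}, the first three terms on the right are $O(\la\tau\ra^{1-n/2})$ from $L^1$ to $L^\infty$. By Corollary~\ref{cor:rates} and \eqref{eq:discrete}, the last is $O(r_n(\tau))$. Hence $\|UP_c-E\|_{1\to\infty}\les r_n(\tau)$. Now let $F=F'-UP_{pp}$, which has bounded rank. By Lemma~\ref{lem:rank} and \eqref{eq:structure} with $P=I$,
$$\|UP_c-F-E\|_{1\to\infty}=\|U-F'-E\|_{1\to\infty}\les\tau^{-a_n+}.$$
Comparing these two bounds gives $\|F\|_{1\to\infty}\les r_n(\tau)$. The remainder estimate follows from the last display and \eqref{eq:E1}.

For iii), Lemma~\ref{lem:fred} shows that $I-\kappa V\mR_0(z_\pm)$ is Fredholm for every real $\kappa$. It is therefore Fredholm for $\kappa$ in a connected complex neighborhood of $\R$, and it is invertible at $\kappa=0$. By the analytic Fredholm theorem, it is invertible outside a discrete set.
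\end{proof}

\begin{proof}[Proof that $\rho_n$ is optimal in Theorem~\ref{thm:general}]
Let $u$ be smooth and positive, with $u(x)=|x|^{2-n}$ for $|x|\geq1$, and let $\mathbf e\neq0$ satisfy $\beta\mathbf e=\mathbf e$. Set
$$V=\frac{\Delta u}{4u}(I+\beta),\qquad\psi=(D_1+1)u\mathbf e .$$
This potential is static, self-adjoint, smooth and compactly supported. Since $\beta\alpha_j\mathbf e=-\alpha_j\mathbf e$, we have $V\psi=(\Delta u)\mathbf e$. Hence $(D_1+V)\psi=\psi$ and $\psi=-(D_1+1)(-\Delta)^{-1}V\psi$. So $e^{-it}\psi$ solves \eqref{eq:outgoing}, and the threshold $+1$ is not regular for any choice of $T$.

If $n\geq5$, then $\psi\in L^2$. With $P=I$, the quantity in a) is bounded by unitarity. Condition b) fails, since it would force $U(t,0)$ to tend to zero weakly.

Let $n=3$ or $4$. We claim that $\pm1$ are not eigenvalues of $D_1+V$. Split a putative eigenfunction as $\phi_++\phi_-$, with $\beta\phi_\pm=\pm\phi_\pm$. At energy $1$ the equation gives $2\phi_-=\alpha\cdot p\,\phi_+$ and $-\Delta\phi_++(\Delta u/u)\phi_+=0$. Then $\int u^2|\nabla(\phi_+/u)|^2\,dx=0$, so $\phi_+$ is $u$ times a constant vector. That vector is zero because $u\notin L^2$. At energy $-1$ the equation gives $\alpha\cdot p\,\phi_+=0$, so $\phi_+=0$. It then gives $\alpha\cdot p\,\phi_-=0$, so $\phi_-=0$. This proves the claim.

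Choose $T$ so that $D_1+V$ has no eigenvalue in $\pm1+\frac{2\pi}T\Z$. This excludes only countably many $T$. Then $P=P_c$ is admissible by Lemma~\ref{lem:eig}, and the quantity in a) is $O(\rho_n)$ by Theorem~\ref{thm:periodic}. If b) held, then so would \eqref{eq:fastlocal}. Since $R_{z_+}=0$, the operator $\mR_V$ would then be bounded near $z_+$, and $\mM(z_+)$ would be injective by \eqref{eq:resid}. This is impossible, because the threshold is not regular.
\end{proof}

\end{document}
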